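\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\dif}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\sW}{\mathscr W}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\allowdisplaybreaks

\begin{document}

\title[Derivative formula and sharp gradient estimates]
{Derivative formula and the sharp range of gradient estimates for SDEs driven by anisotropic $\alpha$-stable processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the estimate $|\nabla P_tf|\le Ct^{-1/\alpha}(P_t|f|^p)^{1/p}$ for SDEs with H\"older coefficients driven by an arbitrary non-degenerate $\alpha$-stable process, $\alpha\in(0,2)$. For additive noise it holds for every $p>1$. For multiplicative noise with a $\gamma$-H\"older coefficient it holds when $p/(p-1)<\alpha(1+\gamma)$, and this range cannot be enlarged. For $C^1$ coefficients we give an explicit Bismut--Elworthy--Li formula in the whole range. For cylindrical noise with $\alpha\le1/2$, even the uniform gradient estimate can fail with smooth coefficients, which answers a question of Chen, Hao and Zhang.
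\end{abstract}

\maketitle

\section{Introduction and Main Results}

A derivative formula expresses the gradient of a Markov semigroup $P_tf$ through $f$ itself, and so measures how fast the noise regularizes. For diffusions such formulas go back to Bismut \cite{Bi2} and to Elworthy and Li \cite{EL}; for jump processes see \cite{Bi1,Ta}. Zhang \cite{Zh} considered SDEs with additive, rotationally invariant $\alpha$-stable noise and a $C^1$ drift with bounded gradient. He obtained a derivative formula by subordination, and deduced that for all $p\in(1,\infty]$,
\begin{equation}\label{Gr}
|\nabla P_tf(x)|\le C(t\wedge1)^{-1/\alpha}\big(P_t|f|^p(x)\big)^{1/p}.
\end{equation}
For $p=\infty$ we read the last factor as $\|f\|_\infty$. Wang, Xu and Zhang \cite{WXZ} extended both results to multiplicative noise, and Menozzi and Zhang \cite{MZ} treated H\"older coefficients through heat kernel bounds. In all three papers the noise is rotationally invariant.

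For singular L\'evy measures, the results we know of concern uniform norms. Kulik, Peszat and Priola \cite{KPP} proved a derivative formula, and \eqref{Gr} with $p=\infty$, for additive cylindrical noise and a $C^2$ drift. Chen, Hao and Zhang \cite{CHZ} proved \eqref{Gr} with $p=\infty$ for cylindrical noise with a Lipschitz coefficient and a H\"older drift, provided $\alpha>1/2$. They asked whether this restriction can be dropped. It also appears in the Schauder estimates of \cite{CMP,HWW}; in \cite{HWW} the noise coefficient is $\gamma$-H\"older with $\alpha(1+\gamma)>1$. Li and Zhao \cite{LZ} recently removed it from the Schauder estimate for additive noise.

We determine the range of $p$ in which \eqref{Gr} holds for all non-degenerate stable noises. Consider the SDE in $\R^d$
\begin{equation}\label{SDE}
\dif X_t=b_t(X_t)\dif t+\sigma_t(X_{t-})\dif Z_t,\qquad X_0=x,
\end{equation}
and put $P_tf(x):=\E f(X_t(x))$. Here
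$$
Z_t=\mathfrak at+\int_0^t\!\!\int_{|z|\le1}z\,\tilde N(\dif s,\dif z)+\int_0^t\!\!\int_{|z|>1}z\,N(\dif s,\dif z),
$$
where $\mathfrak a\in\R^d$, $N$ is a Poisson random measure with intensity $\dif s\,\nu(\dif z)$, and $\tilde N$ is its compensated version. A L\'evy measure is called \emph{non-degenerate $\alpha$-stable} if in polar coordinates $z=r\omega$ it equals $r^{-1-\alpha}\dif r\,\mu(\dif\omega)$, with $\mu$ a finite measure on the sphere that is not carried by a hyperplane through the origin. No symmetry is required. We fix $\alpha\in(0,2)$ and assume the following.

\medskip
\noindent{\bf (H$^\nu$)} There are non-degenerate $\alpha$-stable L\'evy measures $\nu_1,\nu_2$ with $\nu_1\le\nu\le\nu_2$ on $\{|z|\le1\}$.

\medskip
\noindent{\bf (H)} The coefficients are Borel and $t\mapsto b_t(0)$ is locally bounded. There are $\Lambda\ge1$ and $\beta,\gamma\in(0,1]$ with $\alpha+\beta>1$ such that $\|\sigma_t(x)\|,\|\sigma_t(x)^{-1}\|\le\Lambda$ and, for $|x-y|\le1$,
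$$
|b_t(x)-b_t(y)|\le\Lambda|x-y|^\beta,\qquad \|\sigma_t(x)-\sigma_t(y)\|\le\Lambda|x-y|^\gamma .
$$

The drift may be unbounded. Throughout, $\|\cdot\|_q$ is the norm of $L^q(\PP)$.

\begin{theorem}\label{Main}
Assume {\bf (H$^\nu$)} and {\bf (H)}. Let $p\in(1,\infty]$ and $1/p+1/q=1$, and suppose that one of the following holds:
\begin{enumerate}[(i)]
\item $\sigma$ does not depend on $x$;
\item $q<\alpha+\gamma m$ for some $m\in[0,q]$ with $\int_{|z|>1}|z|^m\nu(\dif z)<\infty$.
\end{enumerate}
Then \eqref{SDE} has a unique weak solution, and $P_tf\in C^1(\R^d)$ for every $t>0$ and bounded Borel $f$. For each $(t,x)$ there is a Borel function $\Gamma_{t,x}:\R^d\to\R^d$ such that, for all such $f$,
\begin{equation}\label{Score}
\nabla P_tf(x)=\E\big[f(X_t)\Gamma_{t,x}(X_t)\big],\qquad
\|\Gamma_{t,x}(X_t)\|_q\le C(t\wedge1)^{-1/\alpha}.
\end{equation}
In particular, \eqref{Gr} holds. The constant depends only on $d,\alpha,\beta,\gamma,q,m,\Lambda$ and the law of $Z$.
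\end{theorem}

If $\nu$ is $\alpha$-stable, then (ii) says exactly that $q<\alpha(1+\gamma)$. If $\nu$ is truncated or exponentially tempered and $\sigma$ is Lipschitz, then (ii) holds for all $\alpha$ and all $p>1$.

For $C^1$ coefficients there is an explicit weight. Fix $\chi\in C_c^\infty((0,1))$ with $0\le\chi\le1$ and $\chi\not\equiv0$, and put $\eta(r):=(1+\alpha)\chi(r)-r\chi'(r)$. Given $t\in(0,1]$, let $T_1<\dots<T_n$ be the times in $(0,t)$ at which $|\Delta Z|>1$, and let $A:=\prod_i(1+|\Delta Z_{T_i}|)$. Define an interval $I=(t_0,t_1)$ by
$$
I:=\begin{cases}
(0,t)&\text{if $n=0$ or $\sigma$ does not depend on $x$,}\\
(0,T_1)&\text{otherwise, if $T_1^{-1/\alpha}\le A(t-T_n)^{-1/\alpha}$,}\\
(T_n,t)&\text{in the remaining case,}
\end{cases}
$$
and set $\rho_s:=(t_1-s)^{2/\alpha}|I|^{-1/\alpha}$ for $s\in I$. Let $\Pi_y$ be the orthogonal projection onto $\R y$. For $h\in\R^d$, let $H$ solve on $[0,t_1)$ the linear equation
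\begin{equation}\label{EqH}
\begin{split}
H_s=h&+\int_0^s\nabla_{H_r}b_r(X_r)\dif r+\int_0^s\nabla_{H_{r-}}\sigma_r(X_{r-})\dif Z_r\\
&-\sum_{t_0<r\le s}\chi\big(|\Delta Z_r|/\rho_r\big)\,\Pi_{\Delta X_r}H_{r-},
\end{split}
\end{equation}
where $\nabla_h$ is the derivative along $h$. The sum has finitely many non-zero terms. Stochastic integrals are taken in the filtration in which the jumps larger than $1$ are known at time $0$.

\begin{theorem}\label{BEL}
Let $\nu$ be non-degenerate $\alpha$-stable. Assume {\bf (H)} with $\beta=\gamma=1$, and let $b,\sigma$ be $C^1$ in $x$. Let $q\in[1,\infty)$, and if $\sigma$ depends on $x$ assume $q<2\alpha$. Then for $t\in(0,1]$ and bounded Borel $f$,
\begin{equation}\label{For}
\begin{gathered}
\nabla_hP_tf(x)=\E[f(X_t)M],\\
M:=\int_I\int_{|z|\le1}\frac{\la H_{s-},\sigma_s(X_{s-})z\ra}{|\sigma_s(X_{s-})z|^2}\,\eta\Big(\frac{|z|}{\rho_s}\Big)\tilde N(\dif s,\dif z),
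\end{gathered}
\end{equation}
and $\|M\|_q\le C|h|t^{-1/\alpha}$ with $C$ independent of $t,x,h$.
\end{theorem}

By the Markov property, the weight for $t=1$ also serves for $t>1$. The next result shows that the restrictions on $q$ in both theorems are optimal, endpoint included. In it, $|\nabla u|(x)$ means $\limsup_{y\to x}|u(y)-u(x)|/|y-x|$.

\begin{theorem}\label{Sharp}
Let $\alpha\in(0,2)$ and $\gamma\in(0,1]$. There are a dimension $d$, a symmetric non-degenerate $\alpha$-stable process $Z$ and a time-independent $\sigma$ as in {\bf (H)} with the following property. For $b=0$, any $t>0$ and any $p\in(1,\infty]$ whose conjugate exponent satisfies $q\ge\alpha(1+\gamma)$, no constant $C$ makes \eqref{Gr} true for all $x$ and all $f\in C_b^\infty(\R^d)$.

If $\gamma=1$, then $\sigma$ can be taken in $C_b^\infty$. If moreover $\alpha<1$, one can take $d=3$, $Z$ with i.i.d.\ symmetric stable coordinates, and
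$$
\sigma(x)=\begin{pmatrix}1&0&0\\0&1&0\\0&\arctan x_1&1\end{pmatrix}.
$$
\end{theorem}

\begin{remark}\rm
(a) Take $p=\infty$. Theorem \ref{Main} removes the restriction $\alpha>1/2$ of \cite{CHZ} for additive noise. Theorem \ref{Sharp} shows that for multiplicative cylindrical noise in dimension $d\ge3$ it cannot be removed.

(b) The examples at the end of Section 5 show that Theorem \ref{Main} extends neither to $p=1$ nor to $\alpha+\beta=1$.

(c) Our constants depend on $d$, whereas those of \cite{Zh} do not. Theorem \ref{Sharp} is a statement about the whole class of equations. For a particular noise or a fixed small dimension the range of $p$ may be larger, as it is for rotationally invariant noise.
\end{remark}

We now describe the proofs. For Theorem \ref{Main} we estimate the Lipschitz constant of $v=(P_tf)^{1/q}$, where $0<f\le1$. Since $v$ is an $L^q$ norm, Minkowski's inequality turns pathwise errors into uniform errors for $v$. In this way we approximate $v$ at each small scale $\rho$, with error $O(\rho^{1+\delta})$, by the corresponding function for frozen coefficients. The frozen function is smooth, and it is nearly flat wherever it is small. Together these facts improve any large Lipschitz bound for $v$ by a factor $1/2$. Comparing finite differences with a frozen process is an idea of Debussche and Fournier \cite{DF}, and freezing along the flow of the drift is used in \cite{CMP,HWW}. The flatness estimate is a variant of Bobkov's theorem \cite{Bo} that convolution improves the integrability of the score.

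For Theorem \ref{BEL} we integrate by parts in the jump sizes, following Bismut \cite{Bi1}. Instead of inverting a Malliavin matrix, we let the small jumps project the tangent vector to zero, as in the randomized Kaczmarz method \cite{SV}. Theorem \ref{Sharp} exploits the lack of smoothness of the large-jump part of the generator, which was pointed out in \cite{CZZ}.

Section 2 contains the approximation by frozen coefficients. Theorems \ref{Main}, \ref{BEL} and \ref{Sharp} are proved in Sections 3, 4 and 5.

\section{Approximation by SDEs with frozen coefficients}

In this section and the next, the assumptions of Theorem \ref{Main} are in force. In case (i) we take $\gamma=1$. In case (ii) we have $q(1-\gamma)<\alpha$. Thus $\alpha+\gamma>1$ in both cases. After enlarging $\Lambda$, {\bf (H$^\nu$)} gives, for $r\in(0,1]$ and $|e|=1$,
\begin{equation}\label{Nu}
\nu(|z|>r)\le\Lambda r^{-\alpha},\qquad \int_{|z|\le r}\la z,e\ra^2\nu(\dif z)\ge\Lambda^{-1}r^{2-\alpha}.
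\end{equation}
A dyadic decomposition then yields
\begin{equation}\label{Nu2}
\begin{aligned}
\int_{|z|\le r}|z|^k\nu(\dif z)&\le Cr^{k-\alpha}&&(k\ge2),\\
\int_{r<|z|\le1}|z|^k\nu(\dif z)&\le Cr^{-(\alpha-k)^+}\log(\mathrm e/r)&&(k\ge1).
\end{aligned}
\end{equation}
We enlarge $\Lambda$ further so that it bounds $|\mathfrak a|$ and the moment in (ii). All constants below depend only on $d,\alpha,\beta,\gamma,q,m,\Lambda$. For $R\le1$ put $Z^R_t:=\int_0^t\int_{|z|\le R}z\,\tilde N(\dif s,\dif z)$.

For $\rho\in(0,1]$ and $\Phi>0$, let $\sW(\rho,\Phi)$ be the class of functions
$$
w(y)=\|g(y+\xi)\|_q,\qquad \xi=\int_0^{\rho^\alpha}B_s\,\dif Z^\rho_s,
$$
where $g>0$ is $\Phi$-Lipschitz and $B$ is a deterministic Borel matrix function with $\|B_s\|,\|B_s^{-1}\|\le\Lambda$.

\begin{lemma}\label{Le1}
Every $w\in\sW(\rho,\Phi)$ is smooth and satisfies
\begin{align}
|\nabla^2w^q(y)|&\le C\Phi\rho^{-1}\big(w(y)+\Phi\rho\big)^{q-1},\label{Hess}\\
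|\nabla w(y)|&\le C\Phi\big(w(y)/(\Phi\rho)\big)^{1/2}\quad\text{if }w(y)\le\Phi\rho.\label{Flat}
\end{align}
\end{lemma}

\begin{proof}
Fix an integer $n\ge2q$. Cut $[0,\rho^\alpha]$ into $n$ equal intervals $I_i$, and write accordingly $\xi/\rho=\zeta_1+\dots+\zeta_n$ with independent terms. The characteristic function of $\zeta_i$ is $\mathrm e^{-\psi_i}$, where
$$
\psi_i(\lambda)=\int_{I_i}\int_{|z|\le\rho}\Big(1-\mathrm e^{\mathrm i\la\lambda,B_sz\ra/\rho}+\mathrm i\la\lambda,B_sz\ra/\rho\Big)\nu(\dif z)\dif s .
$$
Restrict the inner integral to $|z|\le\rho\,(1\wedge(\Lambda|\lambda|)^{-1})$ and use $1-\cos r\ge r^2/3$ for $|r|\le1$. By \eqref{Nu} this gives $\mathrm{Re}\,\psi_i(\lambda)\ge c(|\lambda|^2\wedge|\lambda|^\alpha)$. By \eqref{Nu2}, $|\nabla^k\psi_i(\lambda)|\le C_k(1+|\lambda|)$ for $k\ge1$. Hence the densities $p_i$ of $\zeta_i$, and their convolution $p_*$, lie in a fixed bounded subset of the Schwartz space.

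Replacing $g$ by $g(\rho\,\cdot)/(\Phi\rho)$, we may assume that $g$ is $1$-Lipschitz, that $\Phi\rho=\rho=1$ in \eqref{Hess} and \eqref{Flat}, and that
$$
W(y):=w^q(y)=\int g^q(y+z)p_*(z)\dif z.
$$
Then $w$ is $1$-Lipschitz and $g\le w+C$. So for $k\ge1$,
\begin{equation}\label{Der}
|\nabla^kW(y)|\le\int|g^q(y+z)-g^q(y)|\,|\nabla^kp_*(z)|\dif z\le C_k(1+w(y))^{q-1}.
\end{equation}
This proves \eqref{Hess}.

Now let $w(y)\le1$ and $|h|\le1$. Put $c_i(z):=p_i(z)\wedge p_i(z+h)$ and $d_i:=p_i-c_i$, so that $\int(1+|z|)^qd_i(z)\dif z\le C|h|$. We have
$$
\prod_ip_i(z_i)\le\sum_ic_i(z_i)\prod_{j\ne i}p_j(z_j)+\prod_id_i(z_i).
$$
Integrate this against $g^q(y+h+z_1+\dots+z_n)$, which is at most $C\prod_i(1+|z_i|)^q$. In the $i$-th term of the sum, use $c_i(z_i)\le p_i(z_i+h)$ and substitute $z_i+h\to z_i$. We obtain
$$
0\le W(y+h)\le nW(y)+C|h|^n.
$$
Let $r_0:=W(y)^{1/n}\le1$ and $|e|=1$. By the last bound and \eqref{Der} with $k=n$, the Taylor polynomial of degree $n-1$ of $r\mapsto W(y+re)$ is bounded by $CW(y)$ on $[-r_0,r_0]$. All norms on polynomials of degree less than $n$ are equivalent, so $r_0|\nabla_eW(y)|\le CW(y)$. Therefore $|\nabla w(y)|\le Cw(y)^{1-q/n}\le Cw(y)^{1/2}$.
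\end{proof}

We call \eqref{SDE} \emph{regular} if, in addition, $b$ and $\sigma$ are globally Lipschitz in $x$ uniformly in $t$, and $\nu$ has bounded support. A regular equation has unique strong solutions, and its evolution operators $P_{s,t}$ preserve Lipschitz functions, locally uniformly in $s,t$. Our constants do not depend on these extra bounds.

\begin{lemma}\label{Le2}
There are $\delta,\rho_0\in(0,1)$ and $C_0$ with the following property. Let \eqref{SDE} be regular, let $0<f\le1$, and put $v_s:=(P_{s,T}f)^{1/q}$. Suppose that $\rho\le\rho_0$, $s_0+\rho^\alpha\le T$, $\Phi\ge1$, and $\Lip(v_s)\le\Phi$ for all $s\in[s_0,s_0+\rho^\alpha]$. Then for each $x$ there is $w\in\sW(\rho,\Phi)$ such that
\begin{equation}\label{App}
|v_{s_0}(y)-w(y)|\le C_0\Phi\rho^{1+\delta}\qquad\text{for }|y-x|\le\rho.
\end{equation}
\end{lemma}

\begin{proof}
We may take $s_0=0$. Fix $\delta_0$ with $0<\delta_0<\min\{\alpha+\beta-1,\alpha+\gamma-1,\gamma\}$, and put
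$$
t:=\rho^\alpha,\qquad \eps:=\frac{\delta_0}{2+2\delta_0},\qquad R:=\rho^{1-\eps}.
$$
Then $t\le R^\alpha$ and $R^{1+\delta_0}=\rho^{1+\delta_0/2}$.

\emph{Step 1: jumps of size at most $R$.} Let $\bar b_s:=b_s+\sigma_s\mathfrak a_R$, where $\mathfrak a_R:=\mathfrak a-\int_{R<|z|\le1}z\,\nu(\dif z)$. By {\bf (H)} and \eqref{Nu2}, for all $y,y'$,
\begin{equation}\label{Osc}
\begin{split}
t|\bar b_s(y)-\bar b_s(y')|&\le CR^\alpha\big(R^\beta+|\mathfrak a_R|R^\gamma\big)\big(1+|y-y'|/R\big)\\
&\le CR^{\delta_0}\big(R+|y-y'|\big).
\end{split}
\end{equation}
For $|y-x|\le\rho$, let $Y^y$ and $\theta$ solve
$$
\dif Y^y_s=\bar b_s(Y^y_s)\dif s+\sigma_s(Y^y_{s-})\dif Z^R_s,\quad Y_0^y=y,\qquad\quad \dot\theta_s=\bar b_s(\theta_s),\quad\theta_0=x.
$$
Put $k:=q\vee2$. For predictable $G$, Kunita's inequality \cite[Theorem 4.4.23]{Ap} and \eqref{Nu2} give
\begin{equation}\label{Kun}
\Big\|\sup_{s\le t}\Big|\int_0^sG_r\dif Z_r^R\Big|\Big\|_k\le CR\,\Big\|\sup_{s\le t}|G_s|\Big\|_k .
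\end{equation}
By \eqref{Osc}, the quantity $D_y:=\sup_{s\le t}|Y_s^y-\theta_s|$ satisfies
$$
D_y\le\rho+\sup_{s\le t}\Big|\int_0^s\sigma_r(Y^y_{r-})\dif Z^R_r\Big|+CR^{\delta_0}(R+D_y).
$$
So $\|D_y\|_k\le CR$ if $\rho_0$ is small. Define
$$
\tilde Y^y_s:=y-x+\theta_s+\int_0^s\sigma_r(\theta_r)\dif Z_r^R.
$$
Using \eqref{Osc} and \eqref{Kun} again, we get
\begin{equation}\label{Err}
\Big\|\sup_{s\le t}|Y_s^y-\tilde Y_s^y|\Big\|_k\le CR^{1+\delta_0}+CR\|D_y^\gamma\|_k\le C\rho^{1+\delta_0/2}.
\end{equation}
Since $\tilde Y^y-\tilde Y^x=y-x$, it follows that $D:=\sup_{s\le t}|Y^y_s-Y^x_s|$ satisfies $\|D\|_q\le C\rho$.

\emph{Step 2: the function $w$.} Let $\tau$ be the time of the first jump of $Z$ larger than $R$. The pair $(\tau,\Delta Z_\tau)$ is independent of $Z^R$, and $X(y)=Y^y$ on $[0,\tau)$. By the strong Markov property,
$$
v_0(y)=\big\|1_{\tau>t}\,v_t(Y_t^y)+1_{\tau\le t}\,v_\tau(X_\tau(y))\big\|_q .
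$$
We define
$$
w(y):=\big\|1_{\tau>t}\,v_t(\tilde Y_t^y)+1_{\tau\le t}\,v_\tau(X_\tau(x))\big\|_q ,
$$
in which the second term does not depend on $y$. Write $\int_0^t\sigma_r(\theta_r)\dif Z^R_r=\xi+\xi'$ with $\xi:=\int_0^t\sigma_r(\theta_r)\dif Z^\rho_r$. Then $\xi$ is independent of $(\xi',\tau)$. Hence $w(y)=\|g(y+\xi)\|_q$, where
$$
g(y):=\big\|1_{\tau>t}\,v_t(y-x+\theta_t+\xi')+1_{\tau\le t}\,v_\tau(X_\tau(x))\big\|_q .
$$
By Minkowski's inequality $g$ is $\Phi$-Lipschitz, so $w\in\sW(\rho,\Phi)$.

\emph{Step 3: the error.} On $\{\tau\le t\}$ we have $|X_\tau(y)-X_\tau(x)|\le D+CD^\gamma|\Delta Z_\tau|$, and the last term is absent in case (i). Since $0\le v_\tau\le1\le\Phi$, Minkowski's inequality gives
$$
\frac{|v_0(y)-w(y)|}{\Phi}\le\|Y_t^y-\tilde Y_t^y\|_q+\|1_{\tau\le t}D\|_q+C\big\|1_{\tau\le t}\big(1\wedge D^\gamma|\Delta Z_\tau|\big)\big\|_q ,
$$
again without the last term in case (i). The first term is bounded by \eqref{Err}. Since $\PP(\tau\le t)\le\Lambda tR^{-\alpha}=\Lambda\rho^{\alpha\eps}$, independence bounds the second by $C\rho^{1+\alpha\eps/q}$. In case (ii), as $m\le q$, the $q$-th power of the last norm is at most
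\begin{align*}
&t\,\E D^{\gamma q}\int_{R<|z|\le1}|z|^q\nu(\dif z)+t\,\E D^{\gamma m}\int_{|z|>1}|z|^m\nu(\dif z)\\
&\qquad\le C\rho^{\gamma q+\alpha\wedge q}\log(\mathrm e/\rho)+C\rho^{\alpha+\gamma m}.
\end{align*}
By (ii), both exponents are larger than $q$. This proves \eqref{App}.
\end{proof}

\section{Proof of Theorem \ref{Main}}

Let $\delta$ and $C_0$ be as in Lemma \ref{Le2}. Put $\kappa:=\delta/(2+\delta)$ and $\Delta^2_hu(x):=u(x+2h)-2u(x+h)+u(x)$.

\begin{lemma}\label{Le3}
Let $\Phi\ge1$ and $\rho_*\in(0,1]$, and let $v:\R^d\to(0,1]$ be $\Phi$-Lipschitz. Suppose that for all $x$ and all $\rho\le\rho_*$ there is $w\in\sW(\rho,\Phi)$ with $|v-w|\le C_0\Phi\rho^{1+\delta}$ on the closed ball $B(x,\rho)$. Put $u:=v^q$.
\begin{enumerate}[(a)]
\item If $\ell:=v(x)/\Phi\le\rho_*$ and $|h|\le\ell/2$, then
$$|\Delta_h^2u(x)|\le Cu(x)(|h|/\ell)^{1+\kappa}.$$
\item There is a constant $K\ge1$ such that $\Phi\rho_*\ge K$ implies $\Lip(v)\le2^{-1-1/\alpha}\Phi$.
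\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $\rho:=\ell(2|h|/\ell)^{2/(2+\delta)}\in[2|h|,\ell]$ and the corresponding $w$. On $B(x,\rho)$ both $v$ and $w$ are at most $Cv(x)$, and $\Phi\rho\le v(x)$. By \eqref{Hess},
\begin{align*}
|\Delta_h^2u(x)|&\le|\Delta_h^2w^q(x)|+4\sup_{B(x,\rho)}|v^q-w^q|\\
&\le Cv(x)^{q-1}\Phi\big(|h|^2/\rho+\rho^{1+\delta}\big).
\end{align*}
Both terms in the last bracket are at most $C\ell(|h|/\ell)^{1+\kappa}$, and $\Phi\ell=v(x)$.

(b) Let $v$ be differentiable at $x$ and let $|e|=1$. Let $L\ge3$ be a constant to be chosen. Since $\ell\le1/\Phi\le\rho_*/K$, for $K$ large in terms of $L$ we have
$$
L\ell\le\rho_*,\qquad C_0L^{1+\delta}\ell^\delta\le1.
$$
Put $Q(r):=(u(x+re)-u(x))/r$. By (a), $|Q(2r)-Q(r)|\le Cv(x)^{q-1}\Phi(r/\ell)^\kappa$ for $r\le\ell/2$. Summing over dyadic scales gives
\begin{equation}\label{Q1}
|\nabla_eu(x)-Q(\ell/L)|\le Cv(x)^{q-1}\Phi L^{-\kappa}.
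\end{equation}
Now take the function $w$ for the larger scale $\rho:=L\ell$. On $B(x,\ell)$ we have $w\le3v(x)\le\Phi\rho$, so $|\nabla w|\le C\Phi L^{-1/2}$ there by \eqref{Flat}. Hence
$$
|v(x+\ell e/L)-v(x)|\le C\Phi\big(\ell L^{-3/2}+(L\ell)^{1+\delta}\big),
$$
and therefore
\begin{equation}\label{Q2}
|Q(\ell/L)|\le Cv(x)^{q-1}\Phi\big(L^{-1/2}+L^{2+\delta}\ell^\delta\big).
\end{equation}
Since $\kappa<1/2$, \eqref{Q1} and \eqref{Q2} give $|\nabla_ev(x)|\le C\Phi(L^{-\kappa}+L^{2+\delta}K^{-\delta})$. Choose $L$ large and then $K$ large. Rademacher's theorem completes the proof.
\end{proof}

\begin{proposition}\label{Pr}
Let \eqref{SDE} be regular, let $f$ be Lipschitz with $0\le f\le1$, and put $\lambda:=(t\wedge1)^{1/\alpha}$. Then for all $x,y,h$,
\begin{align}
|(P_tf(x))^{1/q}-(P_tf(y))^{1/q}|&\le C|x-y|/\lambda,\label{Hel}\\
|\Delta_h^2P_tf(x)|&\le C(|h|/\lambda)^{1+\kappa}.\label{Zyg}
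\end{align}
\end{proposition}

\begin{proof}
Since $P_t=P_{0,1}P_{1,t}$ for $t>1$, we may assume $t\le1$. By approximation we may also assume $\inf f>0$. Put $v_s:=(P_{s,t}f)^{1/q}$ and $\lambda_s:=(t-s)^{1/\alpha}$. Because the equation is regular,
$$
\Theta:=\sup_{0\le s<t}\lambda_s\Lip(v_s)<\infty.
$$
Let $\Theta'\ge\max\{\Theta,K/\rho_0\}$. For $s<t$ set
$$
\Phi:=2^{1/\alpha}\Theta'/\lambda_s,\qquad \rho_*:=2^{-1/\alpha}\rho_0\lambda_s.
$$
Then $\Phi\ge1$, $\Phi\rho_*\ge K$, and $\Lip(v_r)\le\Phi$ for $r\in[s,s+\rho_*^\alpha]$. By Lemma \ref{Le2}, Lemma \ref{Le3} applies to $v_s$, and part (b) gives $\lambda_s\Lip(v_s)\le\Theta'/2$. Thus $\Theta\le\frac12\max\{\Theta,K/\rho_0\}$, which forces $\Theta\le K/\rho_0$. This proves \eqref{Hel}.

For \eqref{Zyg}, replace $f$ by $(1+f)/2$, and take $s=0$ and $\Theta'=K/\rho_0$. Then $c\lambda\le\ell\le\rho_*$ at every point. Lemma \ref{Le3}(a) gives \eqref{Zyg} for $|h|\le c\lambda/2$, and for larger $|h|$ the bound is trivial.
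\end{proof}

We shall use the following theorem of Chen, Zhang and Zhao \cite{CZZ}. Assume {\bf (H$^\nu$)}, let $b,\sigma,\sigma^{-1}$ be bounded, and let $b,\sigma$ be H\"older continuous in $x$, uniformly in $t$, of some order larger than $(1-\alpha)^+$. Then \eqref{SDE} has a unique weak solution for each starting point. The term $\sigma\mathfrak a$ can be included in the drift here.

\medskip
\noindent{\bf Proof of Theorem \ref{Main}.}
We have $\beta\wedge\gamma>(1-\alpha)^+$, and $b$ grows at most linearly. Weak existence and uniqueness therefore follow from the quoted theorem by localization.

Mollify $b$ and $\sigma$ in $x$ at scale $1/n$, and delete the jumps of $Z$ larger than $n$. For large $n$ this gives regular equations that satisfy {\bf (H)}, \eqref{Nu} and (i) or (ii), with $2\Lambda$ in place of $\Lambda$. Their solutions $X^n(x)$ are tight in the Skorokhod space by Aldous' criterion. For $\varphi\in C_c^\infty$, their generators applied to $\varphi$ converge uniformly to $\mathcal L_s\varphi$, where $\mathcal L_s$ is the generator of \eqref{SDE}, and $\mathcal L_s\varphi$ is bounded and continuous in $x$. So every limit point solves the martingale problem and is the law of the weak solution. This solution has no fixed times of discontinuity, and hence $X^n_t(x)\to X_t(x)$ in law.

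It follows that \eqref{Hel} and \eqref{Zyg} hold for \eqref{SDE} and Lipschitz $f$ with $0\le f\le1$. Each inequality involves at most three probability measures. Approximating in $L^1$ of their sum extends it to all Borel $f$ with $0\le f\le1$. A bounded continuous function satisfying \eqref{Zyg} belongs to $C^{1+\kappa}$, so $P_tf\in C^1$.

Conditions (i) and (ii) persist when $q$ is replaced by a slightly larger number $q'>1$. Let $\pi$ be the law of $X_t(x)$ and let $|e|=1$. By \eqref{Hel} with exponent $q'$,
\begin{equation}\label{Weak}
|\nabla_eP_t1_F(x)|\le C\lambda^{-1}\pi(F)^{1-1/q'}\qquad\text{for all Borel sets }F.
\end{equation}
Hence the finitely additive set function $F\mapsto\nabla_eP_t1_F(x)$ is a signed measure, with a density $\Gamma^e$ with respect to $\pi$. The functional $f\mapsto\nabla_eP_tf(x)$ is continuous in the uniform norm by \eqref{Hel}, so it equals $\int f\Gamma^e\dif\pi$ for all bounded Borel $f$. Taking $F=\{\pm\Gamma^e>r\}$ in \eqref{Weak} gives $\pi(|\Gamma^e|>r)\le C(\lambda r)^{-q'}$. Since $q<q'$, we get $\|\Gamma^e\|_{L^q(\pi)}\le C/\lambda$. This proves \eqref{Score}, and \eqref{Gr} follows by H\"older's inequality. \qed

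\begin{remark}\rm
Apart from uniqueness in law, the proof uses {\bf (H$^\nu$)} only through \eqref{Nu}. For Lipschitz coefficients, Theorem \ref{Main} therefore holds under \eqref{Nu} alone, which allows purely atomic L\'evy measures.
\end{remark}

\section{Derivative formula for SDEs with $C^1$ coefficients}

In this section the assumptions of Theorem \ref{BEL} are in force. We write $\E'$ for expectation given the jumps of $Z$ larger than $1$. Under this conditioning, $I$ and $\rho_s\le1$ are deterministic, and $X$ is a time-inhomogeneous Markov process. Let $X_{s,r}(y)$ be the solution started from $y$ at time $s$, and let $J_{s,r}(y)$ solve the linearized equation with $J_{s,s}=\mathrm{Id}$. The usual estimates, applied between the large jumps, show that $J_{s,r}(y)$ is the $L^2$-derivative of $X_{s,r}(y)$, that it is continuous in $y$ in $L^2$, and that for $k\ge2$,
\begin{equation}\label{Jac}
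\big(\E'\|J_{s,r}(y)\|^k\big)^{1/k}\le C^{n+1}A,\qquad 0\le s\le r\le t.
\end{equation}

\begin{lemma}\label{Le4}
We have $\E'|H_s|^2\to0$ as $s\uparrow t_1$. Moreover, $(\E'|M|^q)^{1/q}\le|h|\,\Xi$, where the random variable $\Xi$ depends only on $t$ and the large jumps, and $\|\Xi\|_q\le Ct^{-1/\alpha}$.
\end{lemma}

\begin{proof}
Let $k:=q\vee2$. No large jump affects $H$ during $I$. A jump $z$ with $|z|\le1$ at a time $s\in I$ sends $H$ to $H+Gz-\phi\,\Pi_{\sigma z}H$, where $\sigma=\sigma_s(X_{s-})$, $\phi=\chi(|z|/\rho_s)$ and $|Gz|\le C|H||z|$. We have
$$
|H-\phi\,\Pi_{\sigma z}H|^k\le|H|^k-\phi|H|^{k-2}|\Pi_{\sigma z}H|^2 .
$$
Since $\mu$ is non-degenerate, we also have
$$
\int\phi\,|\Pi_{\sigma z}H|^2\nu(\dif z)\ge c\rho_s^{-\alpha}|H|^2,\qquad\int_{\phi\ne0}|z|\,\nu(\dif z)\le C\rho_s^{1-\alpha}.
$$
By It\^o's formula, the drift of $|H_s|^k$ on $I$ is therefore at most
$$
\big(C+C\rho_s^{1-\alpha}-c\rho_s^{-\alpha}\big)|H_s|^k\le\big(C'-\tfrac c2\rho_s^{-\alpha}\big)|H_s|^k .
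$$
As $\int_{t_0}^s\rho_r^{-\alpha}\dif r=|I|/(t_1-s)-1$, localization and Fatou's lemma give
\begin{equation}\label{Dec}
a_s:=(\E'|H_s|^k)^{1/k}\le Ca_{t_0}\exp\big(-c'|I|/(t_1-s)\big),\qquad s\in I.
\end{equation}
This proves the first assertion.

The integrand of $M$ is bounded by $C|H_{s-}|/\rho_s$ and vanishes unless $c\rho_s\le|z|\le\rho_s$. By the inequalities of Kunita and Minkowski, \eqref{Dec} and the substitution $t_1-s=|I|r$,
$$
\E'|M|^k\le C\Big(\int_Ia_s^2\rho_s^{-2-\alpha}\dif s\Big)^{k/2}+C\int_Ia_s^k\rho_s^{-k-\alpha}\dif s\le Ca_{t_0}^k|I|^{-k/\alpha}.
$$
If $I=(0,t)$, we can take $\Xi=Ct^{-1/\alpha}$. Otherwise $n\ge1$, and by \eqref{Jac} and the choice of $I$ we can take
$$
\Xi=C^n\min\big\{T_1^{-1/\alpha},A(t-T_n)^{-1/\alpha}\big\}\le C^nA^{1/2}\big(T_1(t-T_n)\big)^{-1/(2\alpha)}.
$$
Given $n$, the times $T_i$ are the order statistics of $n$ independent uniform points of $(0,t)$, and the jump sizes are i.i.d.\ and independent of the times. Since $q<2\alpha$,
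$$
\E[A^{q/2}\mid n]\le C^n,\qquad \E\big[(T_1(t-T_n))^{-q/(2\alpha)}\mid n\big]\le Cn^2t^{-q/\alpha}.
$$
Finally, $n$ is a Poisson variable with bounded mean, so $\E\,\Xi^q\le Ct^{-q/\alpha}$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{BEL}.}
First let $f\in C_b^1$, and put $u_s(y):=\E'f(X_{s,t}(y))$. This function is $C^1$ in $y$, with bounded gradient $\nabla u_s(y)=\E'[\nabla f(X_{s,t}(y))J_{s,t}(y)]$. Fix $t'\in I$. By linearity of \eqref{EqH},
$$
H_{t'}=J_{0,t'}(x)h-\sum_{t_0<s\le t'}\chi(|\Delta Z_s|/\rho_s)\,J_{s,t'}(X_s)\,\Pi_{\Delta X_s}H_{s-}.
$$
The jumps in this sum have bounded intensity. Apply $\nabla f(X_t)J_{t',t}(X_{t'})$ to both sides and use the strong Markov property at these jumps. We obtain
\begin{equation}\label{Id}
\nabla_hu_0(x)=\E'[\nabla u_{t'}(X_{t'})H_{t'}]+\Sigma,
\end{equation}
where
$$
\Sigma:=\E'\sum_{t_0<s\le t'}\chi(|\Delta Z_s|/\rho_s)\,\nabla u_s(X_s)\,\Pi_{\Delta X_s}H_{s-}.
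$$
Write $\sigma=\sigma_s(X_s)$ and $U_s(z):=u_s(X_s+\sigma z)-u_s(X_s)$. By the compensation formula,
$$
\Sigma=\E'\int_{t_0}^{t'}\!\!\int\frac{\la H_s,\sigma\omega\ra}{|\sigma\omega|^2}\int_0^\infty\partial_r[U_s(r\omega)]\,\chi(r/\rho_s)\frac{\dif r}{r^{1+\alpha}}\,\mu(\dif\omega)\dif s .
$$
We have $-\partial_r[\chi(r/\rho)r^{-1-\alpha}]=\eta(r/\rho)r^{-2-\alpha}$. Integration by parts in $r$ therefore gives
$$
\Sigma=\E'\int_{t_0}^{t'}\!\!\int U_s(z)k_s(z)\,\nu(\dif z)\dif s,
$$
where $k_s(z)$ denotes the integrand of $M$. Put
$$
M_{t'}:=\sum_{t_0<s\le t'}k_s(\Delta Z_s)-\int_{t_0}^{t'}\!\!\int k_s(z)\nu(\dif z)\dif s.
$$
In $\E'[f(X_t)M_{t'}]$, the Markov property lets us replace $f(X_t)$ by $u_s(X_s)$ inside both the sum and the integral. The compensation formula then shows that $\E'[f(X_t)M_{t'}]=\Sigma$.

Let $t'\uparrow t_1$ in \eqref{Id}. By Lemma \ref{Le4} and its proof, $\nabla_hu_0(x)=\E'[f(X_t)M]$. This is bounded by the integrable variable $\|f\|_\infty|h|\Xi$, uniformly in $x$. So we may differentiate $P_tf=\E u_0$ under the expectation, and \eqref{For} follows for $f\in C_b^1$. By Theorem \ref{Main}, both sides of \eqref{For} are integrals of $f$ against finite signed measures. These agree on $C_b^1$, and hence on all bounded Borel functions. \qed

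\section{Sharpness of the gradient estimate}

Fix $\alpha\in(0,2)$, $\gamma\in(0,1]$ and $t>0$. Choose integers $k>\alpha$ and $l>\alpha/\gamma$, and a number $\lambda$ with $\alpha<\lambda<k\wedge l\gamma$. We need a bounded $\gamma$-H\"older map $a:\R^k\to\R^n$, for some $n$, such that
\begin{equation}\label{Snow}
|a(y)-a(y')|\ge c\,(1\wedge|y-y'|)^\gamma\qquad\text{for }y\in\R^k,\ |y'|\le1.
\end{equation}
For $\gamma=1$ take $a(y)=(\arctan y_i)_{i\le k}$. For $\gamma<1$, Assouad's theorem \cite{As} provides a bi-Lipschitz embedding into some $\R^n$ of the ball $\{|y|\le2\}$ with the metric $|y-y'|^\gamma$. We compose it with the nearest-point projection onto this ball.

Let $Y,L,V$ be independent rotationally invariant $\alpha$-stable processes in $\R^k$, $\R^l$ and $\R^{n\times l}$. Put $Z:=(Y,L,V)$ and consider
\begin{equation}\label{Ex}
\dif X^1=\dif Y,\qquad\dif X^2=\dif L,\qquad\dif X^3=a(X^1_-)\otimes\dif L+\dif V .
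\end{equation}
This system is solved explicitly, and its coefficient $\sigma$ is as in {\bf (H)}. If $\gamma=1$ and $\alpha<1$, we may take $k=l=n=1$, which is the equation displayed in Theorem \ref{Sharp}.

The idea is that after a jump of $L$ of size $R$, the pair $(X^2,X^3)$ records the position of $X^1$ at that moment with accuracy $R^{-1/\gamma}$. Fix smooth functions $\varphi,\psi$ on $[0,\infty)$ with values in $[0,1]$. Let $\varphi$ equal $1$ on $[1,2]$ and be supported in $(1/2,4)$, and let $\psi$ equal $1$ on $[0,1]$ and be supported in $[0,2]$. For large $R$ and $w,y\in[0,1]$, put $r:=R^{-1/\gamma}$ and
\begin{gather*}
f_{R,w}(x):=\varphi(|x^2|/R)\,\psi\big(|x^3-a(we_1)\otimes x^2|\big),\\
F_{R,w}(y):=P_tf_{R,w}(ye_1,0,0).
\end{gather*}

\begin{lemma}\label{Le5}
There are $c_1,C_1>0$ such that, for all large $R$ and all $w,y\in[0,1]$,
$$
F_{R,w}(w)\ge c_1r^{\alpha(1+\gamma)},\qquad F_{R,w}(y)\le C_1r^{\alpha(1+\gamma)}\big(1+|y-w|/r\big)^{\alpha-\lambda}.
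$$
\end{lemma}

\begin{proof}
We have $F_{R,w}(y)=\E[\varphi(|L_t|/R)\psi(|U|)]$, where
$$
U:=\int_0^t\tilde a_s\otimes\dif L_s+V_t,\qquad\tilde a_s:=a(ye_1+Y_{s-})-a(we_1).
$$

\emph{Lower bound.} Let $y=w$. Write $L=L'+L''$, where $L''$ is the sum of the jumps with size in $[5R/4,7R/4]$. Fix $c_0>0$ small. With probability at least $cr^\alpha R^{-\alpha}=cr^{\alpha(1+\gamma)}$, the process $L''$ has exactly one jump in $[0,t]$, at a time $\tau\le r^\alpha$, and $|Y_{\tau-}|\le c_0r$. On this event, the jump contributes at most $C(c_0r)^\gamma R\le1/2$ to $|U|$.

Now condition on $(Y,L'')$. Since $\tilde a$ is bounded, the conditional laws of $L'_t$ and $\int_0^t\tilde a_s\otimes\dif L'_s$ are tight, uniformly in $R$, $w$ and the conditioning. The density of $V_t$ is bounded below on compact sets. So with conditional probability at least $c$,
$$
|L'_t|\le R/4,\qquad\Big|\int_0^t\tilde a_s\otimes\dif L'_s+V_t\Big|\le1/2.
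$$
In that case $R\le|L_t|\le2R$ and $|U|\le1$.

\emph{Upper bound.} Represent $L$ and $V$ as Brownian motions time-changed by independent $\alpha/2$-stable subordinators $S$ and $S'$. Let $\PP'$ be the probability given $(Y,S,S')$. Under $\PP'$ the vector $(L_t,U)$ is centered Gaussian. By the Gaussian correlation inequality \cite{Ro}, two closed symmetric convex sets are positively correlated under any centered Gaussian law. Hence
$$
\PP'(|L_t|>R/2,\ |U|\le2)\le\PP'(|L_t|>R/2)\,\PP'(|U|\le2).
$$
Put $\zeta:=S_t/R^2$. By Markov's inequality, the first factor is at most $C(1\wedge\zeta)^{1+l/2}$. Some row of $U$ has independent entries with a common variance of at least $n^{-1}\int_0^t|\tilde a_s|^2\dif S_s$. So the second factor is at most $C(1+\zeta\bar a)^{-l/2}$, where
$$
\bar a:=\frac1{S_t}\int_0^tR^2|\tilde a_s|^2\dif S_s.
$$
Since $(1\wedge\zeta)/(1+\zeta\bar a)\le1/(1+\bar a)$, Jensen's inequality gives
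\begin{align*}
F_{R,w}(y)&\le C\,\E\Big[\frac{1\wedge\zeta}{S_t}\int_0^t(1+R^2|\tilde a_s|^2)^{-l/2}\dif S_s\Big]\\
&\le C\,\E\sum_{s\le t}\Big(1\wedge\frac{\Delta S_s}{R^2}\Big)(1+R^2|\tilde a_s|^2)^{-l/2}\\
&=CR^{-\alpha}\int_0^t\E(1+R^2|\tilde a_s|^2)^{-l/2}\dif s .
\end{align*}
The last step uses the compensation formula for $S$. By \eqref{Snow} and $\lambda<l\gamma$,
$$
(1+R^2|\tilde a_s|^2)^{-l/2}\le Cr^\lambda+C\big(1+|(y-w)e_1+Y_{s-}|/r\big)^{-\lambda}.
$$
The Green function of $Y$ is $c|z|^{\alpha-k}$, because $k>\alpha$. Since $\alpha<\lambda<k$,
$$
\int_{\R^k}|z|^{\alpha-k}(1+|z+z'|)^{-\lambda}\dif z\le C(1+|z'|)^{\alpha-\lambda}.
$$
By scaling, the time integral above is at most $Cr^\lambda+Cr^\alpha(1+|y-w|/r)^{\alpha-\lambda}$. The second term dominates because $|y-w|\le1$. Since $R^{-\alpha}=r^{\alpha\gamma}$, the upper bound follows.
\end{proof}

\noindent{\bf Proof of Theorem \ref{Sharp}.}
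Suppose that \eqref{Gr} holds for \eqref{Ex} at time $t$, for some $p$ with $q\ge\alpha(1+\gamma)$. Then each $F_{R,w}$ is Lipschitz. By Lemma \ref{Le5}, we can fix $K$ so large that, whenever $R$ is large and $w+Kr\le1$,
\begin{equation}\label{Drop}
F_{R,w}(w)-F_{R,w}(w+Kr)\ge\tfrac12c_1r^{\alpha(1+\gamma)}.
\end{equation}
Consider the pairs $i=(R,w)$ with $R=8^j$, $j_0\le j\le j_1$, and $w\in[0,1/2]\cap Kr\mathbb Z$, where $j_0$ is large. The functions $f_i$ have disjoint supports if $K$ is large enough. This is clear for different $R$. For equal $R$ and $w\ne w'$, \eqref{Snow} gives
$$
\big|(a(we_1)-a(w'e_1))\otimes x^2\big|\ge cK^\gamma/2>4\qquad\text{when }|x^2|\ge R/2.
$$

Put $\eps_i:=C_1r^{\alpha(1+\gamma)}$, so that $F_i\le\eps_i$ on $[0,1]$. At a point $y\in(0,1)$ where all the $F_i$ are differentiable, apply \eqref{Gr} to $\sum_ic_if_i$ with arbitrary real $c_i$. This gives
$$
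\Big|\sum_ic_iF_i'(y)\Big|\le C\Big(\sum_i|c_i|^p\eps_i\Big)^{1/p},
$$
with $C\max_i|c_i|$ on the right if $p=\infty$. By duality,
\begin{equation}\label{Sum}
\sum_i\eps_i^{1-q}\int_0^1|F_i'(y)|^q\dif y\le C^q .
\end{equation}
By \eqref{Drop} and H\"older's inequality on $[w,w+Kr]$, each term of this sum is at least $cr^{1-q+\alpha(1+\gamma)}$. For each $R$ there are at least $1/(2Kr)$ values of $w$. So each $j$ contributes at least $cr^{\alpha(1+\gamma)-q}\ge c$ to \eqref{Sum}. Letting $j_1\to\infty$ gives a contradiction. \qed

\medskip
We close with the two remaining endpoints of Theorem \ref{Main}. In both examples $d=1$, $\sigma=1$ and $\alpha\in(0,1)$.

\medskip
\noindent{\bf Example 1} ($p=1$). Let $b=0$, let $Z$ be an $\alpha$-stable subordinator, and let $f=1_{(-\infty,0]}$. Then $P_tf$ vanishes on $[0,\infty)$ and is positive on $(-\infty,0)$. By Gronwall's inequality, this rules out $|\nabla P_tf|\le CP_tf$.

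\medskip
\noindent{\bf Example 2} ($\alpha+\beta=1$). Let $Z$ be symmetric $\alpha$-stable, and let $b(x)=\int_0^x(\eps+|y|)^{-\alpha}\dif y$. This drift is $(1-\alpha)$-H\"older uniformly in $\eps\in(0,1)$. Since $|b(x)|\le C|x|^{1-\alpha}$, the solution started from $0$ satisfies $|X_s|\le2\sup_{r\le s}|Z_r|+Cs^{1/\alpha}$. For $f=\arctan$, Jensen's inequality and scaling give
\begin{align*}
\log(P_1f)'(0)&=\log\E\Big[(1+X_1^2)^{-1}\exp\int_0^1(\eps+|X_s|)^{-\alpha}\dif s\Big]\\
&\ge-C+c\int_0^1(\eps+s^{1/\alpha})^{-\alpha}\dif s .
\end{align*}
The right side tends to infinity as $\eps\downarrow0$. So for $\beta=1-\alpha$, the constant in \eqref{Gr} cannot be bounded in terms of $\Lambda$, even for $p=\infty$.

\end{document}
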